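# On a characterization of the L-series of τ-sheaves

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $q$ be a power of a prime $p$, let $A=\mathbb F_q[t]$, and let $\bar K$ be an algebraic closure of $K=\mathbb F_q(t)$. Consider an Euler product in the sense of Goss,
$$L=\prod_P Q_P(P^{-s})^{-1},\qquad Q_P\in 1+u\bar K[u],$$
where $P$ runs over the monic primes of $A$. We say that $L$ *comes from a τ-sheaf* if there is a square matrix $B$ over $\bar K[\theta]$ such that, for every $P$ and every root $y$ of $P$,
$$Q_P(u)=\det\bigl(1-u\,B(y)B(y^q)\cdots B(y^{q^{\deg P-1}})\bigr).$$
The basic examples come from Drinfeld modules and Anderson motives. If $\mathfrak P$ is a monic prime of $\mathbb F_{q^n}[t]$ dividing $P$, define $Q_{\mathfrak P}$ by raising the reciprocal roots of $Q_P$ to the power $n\deg\mathfrak P/\deg P$. The *special series* of $L$ over $\mathbb F_{q^n}$ at the integer $-j\le 0$ is
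$$z_n(j,T)=\prod_{\mathfrak P}Q_{\mathfrak P}\bigl(\mathfrak P^{\,j}\,T^{\deg\mathfrak P}\bigr)^{-1}.$$

When $L$ comes from a τ-sheaf, these series are polynomials [TW], [BP], and Böckle [Bö] proved that $\deg z_1(j,T)=O(\log j)$. Goss [Go2] showed that this growth suffices for analytic continuation. He named the resulting class of Dirichlet series *motivic*, expecting τ-sheaves to be its only source of non-trivial examples. This asks for a converse theorem, in a theory where no functional equation is available; the absence of converse theorems is also noted in [Go1]. To our knowledge none has been published. Writing $\ell_Q(j)$ for the sum of the digits of $j$ in base $Q$, we prove the following one.

**Theorem 1.** *The following conditions are equivalent.*

1. *$L$ comes from a τ-sheaf.*
2. *There is a constant $C$ such that, for all $n\ge1$ and $j\ge0$, the series $z_n(j,T)$ is a polynomial of degree at most $C\,(1+\ell_{q^n}(j)/q^n)$.*

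*If they hold and the coefficients of the $Q_P$ are integral over $A$, the τ-sheaf can be chosen to have a locally free model with coefficients in the integral closure of $A$ in a finite extension of $K$.*

Nothing is assumed about the degrees of the $Q_P$, the size of their coefficients, or the field they generate. Condition (2) is a form of logarithmic growth that counts digits and is uniform in the constant field. Some strengthening of this kind is necessary.

**Theorem 2.** *Let $K'/K$ be a finite extension and $v_0$ a place of $K'$. There are uncountably many Euler products with $Q_P=1-c(P)u$, where $c(P)\in K'$ is integral at every place other than $v_0$, such that $z_1(j,T)$ is a polynomial of degree $O(\log j)$. All but countably many of them come from no τ-sheaf.*

If $K'$ has two infinite places and $v_0$ is one of them, these series have coefficients integral over $A$ and are entire at the other one. We cannot dispense with the place $v_0$. So we do not decide whether the bound $O(\log j)$ over $\mathbb F_q$ alone suffices for Euler products whose coefficients lie in $A$ and have degree $O(\deg P)$.

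Theorem 1 is deduced in Section 2 from a converse theorem in any dimension. Let $\Lambda\supset\mathbb F_q$ be an algebraically closed field, and let $X\subset\mathbb A^N$ be a smooth, geometrically irreducible, closed subvariety over $\mathbb F_q$ of dimension $d\ge1$. Suppose given a polynomial $Q_x\in1+u\Lambda[u]$ for each closed point $x$. For $f\in\Lambda[x_1,\dots,x_N]$, let $L_n(f,T)$ be the associated Euler product over $\mathbb F_{q^n}$, twisted by the rank one τ-sheaf defined by $f$ (see 1.2).

**Theorem 3.** *Suppose that for each $e\ge1$ there is a constant $C_e$ with the following property: for all $n\ge 1$ and all $f$ of degree at most $e(q^n-1)$ in each variable, $L_n(f,T)^{(-1)^{d-1}}$ is a polynomial of degree at most $C_e$. Then there is a τ-sheaf on $X$ whose Euler factor is $Q_x$ for all $x$ in a dense open subset. If $d=1$, there is a locally free one whose Euler factor is $Q_x$ for all $x$.*

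Every locally free τ-sheaf satisfies the hypothesis. Thus twists of rank one suffice in every rank.

The proof goes as follows. The pairs $(n,f)$ are the homogeneous elements of a graded algebra, and the twisted L-functions behave like their characteristic polynomials (3.1). In Section 4 we show that they come from a finite-dimensional module. The analogous statement for determinants on an ungraded algebra is known [Ch]. Here the degree bound is available only on homogeneous elements, and we use instead an idempotent argument in the spirit of Kaplansky's theorem on Banach algebras with finite spectra [Ka].

An inversion formula (3.2), which expresses the indicator function of the diagonal of $X\times X$ through twists, turns this module into a difference of two τ-sheaves (5.1). A positivity argument removes the negative part (5.2), and on a curve the remaining Euler factors are corrected one at a time (5.3). Theorem 2 is proved by interpolation in Section 6.

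## 1. Notation and reminders

We keep $\Lambda$ and $X=\operatorname{Spec}R$ as above, and regard $\bar{\mathbb F}_q$ as a subfield of $\Lambda$. Put $R_\Lambda=R\otimes_{\mathbb F_q}\Lambda$. Let $\sigma$ be the $\Lambda$-algebra endomorphism with $\sigma(x_i)=x_i^q$, and $F$ the corresponding map on $X(\Lambda)$, so that $\sigma(g)(y)=g(Fy)$. The degree of a closed point $x$ is $d_x$.

**1.1.** A *spectrum* is an element $s=\sum s_\alpha[\alpha]$ of $\mathbb Z[\Lambda^\times]$. It is *effective* if all $s_\alpha\ge0$. We put
$$|s|=\sum s_\alpha,\qquad s^{[k]}=\sum s_\alpha[\alpha^k],\qquad D(s,T)=\prod(1-\alpha T)^{s_\alpha}.$$
For an endomorphism $u$ of a finite-dimensional space $U$, we write $\operatorname{Sp}(u|U)$ for the spectrum formed by its non-zero eigenvalues, with their multiplicities. We will use Amitsur's formula [Am],
$$\det\bigl(1-T(u_1+\dots+u_m)\bigr)=\prod_w\det(1-T^{|w|}u_w),\tag{1.1.1}$$
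where $w$ runs over the Lyndon words in $m$ letters and $u_w$ is the corresponding product.

**1.2.** An *Euler datum* is a family $E=(E_x)$ of spectra indexed by the closed points of $X$. Its Euler factors are the $D(E_x,u)$. For $n\ge1$ and $f\in R_\Lambda$, set
$$L_n(E,f,T)=\prod_o D\Bigl(E_x^{[n|o|/d_x]},\ T^{|o|}\prod_{y\in o}f(y)\Bigr)^{-1}.$$
Here $o$ runs over the orbits of $F^n$ on $X(\bar{\mathbb F}_q)$, and $x$ is the closed point below $o$.

A *τ-sheaf* is a finitely generated $R_\Lambda$-module $M$ with a $\sigma$-linear endomorphism $\tau$. The map $\tau$ induces linear maps $M_{Fy}\to M_y$ between fibres. We put $E_x(M)=\operatorname{Sp}(\tau^{d_x}|M_y)$ for any $y$ above $x$. If $M$ is free and $\tau$ has matrix $B$, this is the spectrum of $B(y)B(Fy)\cdots B(F^{d_x-1}y)$.

**1.3.** A *Cartier module* is a finitely generated $R_\Lambda$-module $W$ with an additive endomorphism $\kappa$ such that $\kappa\,\sigma(g)=g\,\kappa$ for all $g\in R_\Lambda$. It is a module over the graded algebra without unit
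$$\mathcal A=\bigoplus_{n\ge1}\kappa^nR_\Lambda,\qquad(\kappa^nf)(\kappa^mg)=\kappa^{n+m}\sigma^m(f)g .$$
For $e\ge1$, let $\mathcal A^e_n$ be the span of the $\kappa^nx_1^{w_1}\cdots x_N^{w_N}$ with $0\le w_i\le e(q^n-1)$. Then $\mathcal A^e=\bigoplus_n\mathcal A^e_n$ is the subalgebra generated by the finite-dimensional space $\mathcal A^e_1$, and $\mathcal A=\bigcup_e\mathcal A^e$.

We recall Anderson's construction of nuclei [An]. Fix generators of $W$, and let $W_{\le m}$ be the span of their products with monomials whose exponents are all at most $m$. Dividing exponents by $q$ gives an integer $c\ge0$ with $\kappa W_{\le m}\subset W_{\le m/q+c}$ for all $m$. Hence $\mathcal A^e_1W_{\le m}\subset W_{\le m-1}$ for $m\ge e+2c+2$. The finite-dimensional space $W_e=W_{\le e+2c+2}$ is therefore stable under $\mathcal A^e$, and every $w\in W$ satisfies $\mathcal A^e_kw\subset W_e$ for large $k$. When $X=\mathbb A^1$, its dimension is $O(e)$.

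For $b\in\mathcal A^e$, put $\operatorname{Sp}(b|W)=\operatorname{Sp}(b|W_e)$. The multiplicity of $\alpha\ne0$ is the dimension of the generalized $\alpha$-eigenspace in $W$. So this spectrum is independent of the choices and additive in exact sequences.

**1.4.** Let $\omega=\Omega^d_R\otimes\Lambda$, with its $\Lambda$-linear Cartier operator $\kappa$. For a τ-sheaf $M$, the module $\mathbf W(M)=\operatorname{Hom}(M,\omega)$ is a Cartier module under $\phi\mapsto\kappa\circ\phi\circ\tau$. For a Cartier module $W$, duality for the finite flat map $\sigma$ makes $\mathbf M(W)=\operatorname{Hom}(W,\omega)$ a τ-sheaf, with $\tau$ characterized by $\kappa\circ\tau(m)=m\circ\kappa$. These functors are mutually inverse on locally free objects.

For $M$ locally free, Anderson's trace formula ([An]; see [BP, Ch. 8] for coefficients in a field) states that
$$L_n(E(M),f,T)^{(-1)^{d-1}}=D\bigl(\operatorname{Sp}(\kappa^nf\,|\,\mathbf W(M)),T\bigr).\tag{1.4.1}$$
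It is usually stated for $n=1$ and $f=1$. The general case is that statement for the τ-sheaf $(M,f\tau^n)$ over $\mathbb F_{q^n}$.

## 2. Reduction of Theorem 1 to Theorem 3

Take $\Lambda=\bar K$ and $X=\operatorname{Spec}\mathbb F_q[\theta]$, and let $E$ be the datum with Euler factors $Q_P$. We pass to L-series in several variables, as introduced by Pellarin [Pe]; see [Pk] for the degrees in the case of the zeta function. Put $Q=q^n$. Since $\mathfrak P(t)^Q=\mathfrak P(t^Q)$, for $j=Q^{k_1}+\dots+Q^{k_r}$ we have
$$z_n(j,T)=L_n\Bigl(E,\ \prod_{i=1}^r\bigl(t^{Q^{k_i}}-\theta\bigr),\ T\Bigr).\tag{2.0.1}$$

Assume (1). In (2.0.1) we may take $r=\ell_Q(j)$. By (1.4.1) and 1.3, $z_n(j,T)$ is a polynomial of degree $O(e)$ for any integer $e\ge\max(1,r/(Q-1))$. This gives (2).

Assume (2). Fix $e$ and $n$, put $r=e(Q-1)$, and let $k>C(1+e)$. The coefficient of $T^k$ in $L_n(E,\prod_{i\le r}(t_i-\theta),T)$ is a polynomial in $t_1,\dots,t_r$. A sum of $r$ powers of $Q$ has digit sum at most $r$. So by (2.0.1) this polynomial vanishes whenever each $t_i$ lies in the infinite set $\{t,t^Q,t^{Q^2},\dots\}$, and it is zero.

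The coefficient of $T^k$ in $L_n(E,f,T)$ is a homogeneous polynomial in the coefficients of $f$. It therefore vanishes for all $f$ of degree $r$, hence for all $f$ of degree at most $r$. Theorem 3 now gives a locally free, hence free, τ-sheaf on $\mathbb A^1$ with Euler factors $Q_P$. This is (1). The integrality assertion is proved in 5.4.

## 3. Some properties of twisted L-functions

### 3.1. Spectral functions

Let $V$ be a finite-dimensional $\Lambda$-vector space, and let $\mathcal F=\bigoplus_{n\ge1}\mathcal F_n$ with $\mathcal F_n=V^{\otimes n}$. A *bounded spectral function* on $\mathcal F$ assigns to each homogeneous element $a$ an effective spectrum $s(a)$, with $|s(a)|$ bounded, subject to two conditions.

- **(S1)** We have $s(ab)=s(ba)$, $s(a^k)=s(a)^{[k]}$, and $D(s(\lambda a),T)=D(s(a),\lambda T)$ for $\lambda\in\Lambda$.
- **(S2)** For $a_1,\dots,a_m$ of the same degree, $D(s(a_1+\dots+a_m),T)=\prod_wD(s(a_w),T^{|w|})$, with $w$ as in (1.1.1).

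A finite-dimensional $\mathcal F$-module $U$ gives an example, denoted $\operatorname{Sp}_U$.

For a closed point $x$ and $\alpha\in\Lambda^\times$, let $S_{x,\alpha}$ be the following Cartier module. It is a sum of lines indexed by the points $y$ above $x$, and $g$ acts on the line of $y$ by $g(y)$. The operator $\kappa$ maps the line of $y$ onto that of $Fy$, and $\kappa^{d_x}=\alpha$. From the definition of $L_n$,
$$L_n(E,f,T)^{-1}=\prod_{x,\alpha}\det(1-T\kappa^nf\,|\,S_{x,\alpha})^{(E_x)_\alpha}.\tag{3.1.1}$$

**Lemma 3.1.2.** *Let $E$ satisfy the hypothesis of Theorem 3, and take $V=\mathcal A^e_1$. For $a\in\mathcal F_n$ with image $\kappa^nf$ in $\mathcal A^e$, define $s(a)$ by $D(s(a),T)=L_n(E,f,T)^{(-1)^{d-1}}$. Then $s$ is a bounded spectral function.*

*Proof.* Effectivity and boundedness are the hypothesis. The relation $s(a^k)=s(a)^{[k]}$ is equivalent to $D(s(a^k),T^k)=\prod_{\zeta^k=1}D(s(a),\zeta T)$, with roots of unity counted with multiplicity. Thus (S1) and (S2) are multiplicative identities in $1+T\Lambda[[T]]$. They hold for each factor of (3.1.1), and modulo a given power of $T$ only finitely many factors intervene. ∎

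### 3.2. An inversion formula

For $J\subset\{1,\dots,N\}$ and $y\in X(\Lambda)$, put
$$a_J(y)=\kappa\prod_{i\in J}(x_i-y_i)^{q-1}\in\mathcal A^1_1 .$$
This depends polynomially on $y$.

**Lemma 3.2.1.** *Let $y$ lie above a closed point $x$ of degree $n$, and put $f_J=\prod_{i\in J}(x_i-y_i)^{q^n-1}$. Then $\kappa^nf_J=a_J(F^{n-1}y)\cdots a_J(Fy)\,a_J(y)$, and every Euler datum $E$ satisfies*
$$D(E_x,T)^{-1}=\prod_JL_n(E,f_J,T)^{(-1)^{|J|}} .$$
*In particular, $E$ is determined by its twisted L-functions.*

*Proof.* The first identity follows from $\sigma^k(x_i-y_i^{q^k})=(x_i-y_i)^{q^k}$.

Let $o$ be an orbit of $F^n$. The product $\prod_{z\in o}(z_i-y_i)$ lies in $\mathbb F_{q^n}$. Its $(q^n-1)$-th power $\eta_i$ is therefore $0$ if $z_i=y_i$ on $o$, and $1$ otherwise. So the untwisted factor of $o$ occurs on the right-hand side with exponent $\prod_i(1-\eta_i)$. This exponent is $1$ for $o=\{y\}$ and $0$ for every other orbit. ∎

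## 4. Bounded spectral functions come from modules

**4.1.** This section is devoted to the following result.

**Theorem 4.1.1.** *Every bounded spectral function $s$ on $\mathcal F$ equals $\operatorname{Sp}_U$ for some finite-dimensional $\mathcal F$-module $U$.*

We may assume $s\ne0$. Let $\chi$ be the largest value of $|s(a)|$, and call $a$ *maximal* if $|s(a)|=\chi$. Powers of maximal elements are maximal. Put $\mathcal F^{(h)}=\bigoplus_k\mathcal F_{hk}$, which is the tensor algebra of $V^{\otimes h}$. Two elements of $\Lambda^\times$ are *equivalent* if their ratio is a root of unity.

Applying (S2) to multiples of a basis of $\mathcal F_n$ shows that the coefficients of $D(s(a),T)$ are polynomial functions of $a\in\mathcal F_n$. It also shows that $\operatorname{tr}(a)=\sum_\alpha s(a)_\alpha\,\alpha$ is linear. We extend $\operatorname{tr}$ linearly to $\mathcal F$. Then
$$\operatorname{tr}(bc)=\operatorname{tr}(cb),\qquad\operatorname{tr}(b^p)=\operatorname{tr}(b)^p\qquad(b,c\in\mathcal F).\tag{4.1.2}$$
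For homogeneous elements this follows from (S1). The second identity extends because $(b+c)^p\equiv b^p+c^p$ modulo commutators.

Let $a,b$ have the same degree. By (S2), the coefficient of $z$ in $D(s(a+zb),T)$ is
$$-D(s(a),T)\sum_{k\ge1}\operatorname{tr}(a^{k-1}b)\,T^k .\tag{4.1.3}$$
So (4.1.3) is a polynomial in $T$ of degree at most $\chi$.

Finally, we may assume that $\Lambda$ is uncountable. Indeed, (S1) and (S2) are polynomial identities, so $s$ extends to any algebraically closed extension of $\Lambda$. A module found there is defined over a finitely generated $\Lambda$-algebra, and specializes to one over $\Lambda$.

### 4.2. A Cayley–Hamilton relation

**Lemma 4.2.1.** *Let $a\in\mathcal F_h$ be maximal. There are an integer $m\ge1$ and a polynomial $g$ of degree at most $\chi$, whose roots are simple, non-zero and pairwise inequivalent, such that $\operatorname{tr}(g(a^m)b)=0$ for all $b\in\mathcal F^{(h)}$.*

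*Proof.* Let $\lambda_1,\dots,\lambda_r$ be elements of the support of $s(a)$ representing its equivalence classes. Choose $m$ divisible by a power of $p$ exceeding $\chi$, and by the order of every root of unity that is a ratio of two elements of this support.

Fix $b\in\mathcal F_{jh}$ and put $u(n)=\operatorname{tr}(a^{n-j}b)$ for $n\ge j$. Apply (4.1.3) to $a^n$ and $a^{n-j}b$. Since $D(s(a^n),T)$ has degree exactly $\chi$, the series $\sum_{k\ge1}u(nk)T^{k-1}$ is a proper fraction with this denominator. Expand it in partial fractions. The binomial coefficients that occur have lower index less than $\chi$, so modulo $p$ they have period $m$ in $k$. Hence
$$u(nk)=\sum_{i}\pi_{n,i}(k)\,\lambda_i^{nk}\qquad(k\ge1),$$
with functions $\pi_{n,i}$ of period $m$.

Such an expression with periodic coefficients is unique, because the $\lambda_i$ are inequivalent. Thus $\pi_{nl,i}(k)=\pi_{n,i}(lk)$. Choose $n_0\ge j$ with $n_0\equiv1\pmod m$. For $n\ge j$ we get
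$$\pi_{n,i}(1)=\pi_{n,i}(n_0)=\pi_{nn_0,i}(1)=\pi_{n_0,i}(n).$$
So $u(n)=\sum_i\pi_{n_0,i}(n)\lambda_i^n$ for all $n\ge j$. The sequence $\operatorname{tr}(a^{mk}b)=u(j+mk)$, for $k\ge0$, is therefore a linear combination of the sequences $\lambda_i^{mk}$. Take $g(Y)=\prod_i(Y-\lambda_i^m)$. ∎

### 4.3. The theorem modulo $p$

**Proposition 4.3.1.** *There are $h\ge1$ and a finite-dimensional $\mathcal F^{(h)}$-module $U$ such that $s+\operatorname{Sp}_U=p\,s'$ on $\mathcal F^{(h)}$, where $s'$ is a bounded spectral function.*

*Proof.* By 4.2.1, after passing to a power, we have a maximal element $a\in\mathcal F_h$ with $\operatorname{tr}(g(a)b)=0$ for all $b\in\mathcal F^{(h)}$. Let $\mathcal B$ be the quotient of $\mathcal F^{(h)}$ by the largest two-sided ideal on which $\operatorname{tr}$ vanishes. In $\mathcal B$ we have $g(a)b=b\,g(a)=0$ for all $b$. As $g(0)\ne0$, the algebra $\mathcal B$ has a unit, $a$ is invertible in it, and the form $\operatorname{tr}(bc)$ is non-degenerate.

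*Step 1: choice of $a$.* The roots of $g$ are simple and inequivalent, so for every $k$ the element $a^{-1}$ is a polynomial in $a^k$. Writing $b=(ba^i)a^{-i}$ shows that $\mathcal F^{(hk)}\to\mathcal B$ is surjective.

Now apply 4.2.1 to any maximal $a'\in\mathcal F_{hk}$. By surjectivity and non-degeneracy we get $g'(a'^{m'})=0$ in $\mathcal B$. So $a'$ is algebraic in $\mathcal B$, and its eigenvalues, meaning the roots of its minimal polynomial, are non-zero and fall into at most $\chi$ classes. Choose $a'$ for which the number $\nu$ of these classes is largest. Replace $a$ by $a'^{m'}$ and $h$ by its degree. Then $\mathcal B$ is still a quotient of $\mathcal F^{(h)}$, and
$$a=\sum_{i=1}^\nu\mu_i\epsilon_i ,$$
where the $\mu_i$ are inequivalent and the $\epsilon_i$ are non-zero orthogonal idempotents with sum $1$.

*Step 2: every element of $\epsilon_i\mathcal B\epsilon_i$ is a scalar plus a nilpotent.* Let $\mathcal B_k$ be the image of $\mathcal F_{hk}$. Let $\mathcal C$ be the vector space of those $\gamma\in\mathcal B$ that commute with $a$ and satisfy $\gamma a^k\in\mathcal B_k$ for large $k$.

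Let $b\in\mathcal B_j$. The element $b^\natural=\sum_i\epsilon_ib\epsilon_i$ is a linear combination of the conjugates $a^lba^{-l}$, $0\le l\le l_0$, for some $l_0$. Each $a^lba^{-l}a^{l_0}$ lies in $\mathcal B_{j+l_0}$, so $b^\natural a^{-j}\in\mathcal C$. Multiplying by $\epsilon_i$ gives $\mu_i^{-j}\epsilon_ib\epsilon_i$. Hence $\epsilon_i\mathcal C=\epsilon_i\mathcal B\epsilon_i$.

Given $\gamma\in\mathcal C$, lift $\gamma a^k$ to $c\in\mathcal F_{hk}$. For all but finitely many $z\in\Lambda$, the element $a^k+zc$ is maximal. Its image is $\sum_i\mu_i^k(\epsilon_i+z\epsilon_i\gamma)$. So each $\epsilon_i\gamma$ is algebraic, and the eigenvalues of $a^k+zc$ are the $\mu_i^k(1+z\beta)$, where $\beta$ is an eigenvalue of $\epsilon_i\gamma$ in $\epsilon_i\mathcal B\epsilon_i$. For $z$ outside a countable set, distinct pairs $(i,\beta)$ give inequivalent numbers. By the choice of $\nu$, there is only one $\beta$ for each $i$.

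*Step 3: $\mathcal B$ is finite-dimensional.* By (4.1.2), $\operatorname{tr}$ vanishes on nilpotent elements. Let $b\in\epsilon_i\mathcal B\epsilon_i$ be nilpotent. For $c\in\mathcal B$, the element $bc\epsilon_i$ is not invertible in $\epsilon_i\mathcal B\epsilon_i$, so it is nilpotent by Step 2. Thus $\operatorname{tr}(bc)=0$ for all $c$, and $b=0$. Therefore $\epsilon_i\mathcal B\epsilon_i=\Lambda\epsilon_i$.

If $0\ne b\in\epsilon_i\mathcal B\epsilon_j$, non-degeneracy now gives $c\in\epsilon_j\mathcal B\epsilon_i$ with $bc=\epsilon_i$. Every $b'\in\epsilon_i\mathcal B\epsilon_j$ then equals $b(cb')\in\Lambda b$. So $\dim\mathcal B\le\nu^2$.

*Step 4: conclusion.* The radical of $\mathcal B$ is a nilpotent ideal, so $\operatorname{tr}$ vanishes on it and it is zero. Thus $\mathcal B=\prod_l\operatorname{End}(U_l)$ and $\operatorname{tr}=\sum_lm_l\operatorname{tr}_{U_l}$. Evaluating (4.1.2) on an idempotent of rank one gives $m_l\in\mathbb F_p$.

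Let $U=\bigoplus U_l^{n_l}$ with $n_l\equiv-m_l\pmod p$. For homogeneous $b\in\mathcal F^{(h)}$, all the power sums of $s(b)+\operatorname{Sp}_U(b)$ vanish, so its multiplicities are divisible by $p$. The quotient $s'$ satisfies (S1) and (S2), because $p$-th roots are unique in $1+T\Lambda[[T]]$. ∎

**Corollary 4.3.2.** *There are $h\ge1$ and a finite-dimensional $\mathcal F$-module $\tilde U$ such that, for every homogeneous $a$, each element of the support of $s(a)$ is an eigenvalue of $a$ on $\tilde U$ multiplied by an $h$-th root of unity.*

*Proof.* Apply 4.3.1 $k$ times in succession, where $p^k>\chi$. We obtain $h$ and an $\mathcal F^{(h)}$-module $U$ such that $s+\operatorname{Sp}_U$ is divisible by $p^k$ on $\mathcal F^{(h)}$. The non-zero multiplicities of $s$ lie between $1$ and $\chi$. So the support of $s(a^h)=s(a)^{[h]}$ consists of eigenvalues of $a^h$ on $U$.

Take $\tilde U=\bigoplus_{i=0}^{h-1}V^{\otimes i}\otimes U$. Let $V$ act by left multiplication, followed on the last summand by the structure map $V^{\otimes h}\otimes U\to U$. Then $U$ is an $\mathcal F^{(h)}$-submodule of $\tilde U$, and the claim follows. ∎

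### 4.4. Proof of 4.1.1

For a module $S$ and $\lambda\in\Lambda^\times$, the *twist* $S(\lambda)$ is the module on which $a\in\mathcal F_n$ acts by $\lambda^na$. The composition factors of $\tilde U$ with non-zero action have the form $S_i(\lambda)$, where $\lambda$ lies in a finite set and no two of $S_1,\dots,S_r$ are twists of each other. Let $S_i=\bigoplus_{l\in\mathbb Z/h_i}S_{i,l}$ be the gradings of Lemma 7.1.1. Call a degree *large* if the surjectivity in that lemma holds from that degree on.

Let $k$ be large, and let $c$ be an orbit of translation by $k$ on $\mathbb Z/h_i$. Define a polynomial function of $a\in\mathcal F_k$ by
$$\Delta_{i,c}(a)=\det\Bigl(1-a\ \Big|\ \bigoplus_{l\in c}S_{i,l}\Bigr).$$
It is irreducible. To see this, write it as $\det(1-Y_{|c|}\cdots Y_1)$, where the blocks $Y_j$ of $a$ are independent generic matrices and the cycle starts at a space of least dimension. Over the field of rational functions in $Y_2,\dots,Y_{|c|}$, it is the pull-back of the generic determinant by an affine surjection, hence irreducible. It equals $1$ at $Y_1=0$, so Gauss's lemma applies.

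By 4.3.2, the zero set of the polynomial $a\mapsto D(s(a),1)$ is contained in the union of those of the $\Delta_{i,c}(\mu a)$, where $\mu=\zeta\lambda^k$ and $\zeta^h=1$. All these polynomials have constant term $1$. Hence, on $\mathcal F_k$,
$$D(s(a),T)=\prod_{i,c,\mu}\Delta_{i,c}(T\mu a)^{m_{i,c,\mu}}\tag{4.4.1}$$
with integers $m_{i,c,\mu}\ge0$.

Take for $k$ a large prime $n$ congruent to $1$ modulo $h$ and modulo all the $h_i$. There is then one orbit $c$ for each $i$, and $\mu=(\zeta\lambda)^n$. So $s=\operatorname{Sp}_U$ on $\mathcal F_n$, where $U$ is a sum of at most $\chi$ modules $S_i(\zeta\lambda)$. There are finitely many such $U$, so one of them works for infinitely many primes $n$. Fix it and put $\delta=s-\operatorname{Sp}_U$.

We claim that, for each of these primes $n$, the function $\delta$ vanishes on $\mathcal F_k$ for every $k=mn$ with $m\ge2$. On $\mathcal F_k$ it has an expression (4.4.1) with exponents in $\mathbb Z$. In particular, $\delta(a)$ depends only on the action of $a$ on the $S_i$. Since $\Delta_{i,c}(T\mu a)$ depends on $\mu$ only through $\mu^{|c|}$, we may assume that the $\mu^{|c|}$ are distinct for fixed $(i,c)$.

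Fix $i$. Choose vectors $v_l\in S_{i,l}$ and linear forms $v_l^*$ on $S_{i,l}$ with $v_l^*(v_l)=1$. For $j$ large and $I\subset\mathbb Z/h_i$, choose $b_j(I)\in\mathcal F_j$ that acts on $S_i$ by $\sum_{l\in I}v_{l+j}\otimes v_l^*$ and kills the other $S_{i'}$. Write $b_j$ when $I=\mathbb Z/h_i$. For an orbit $c$ we have
$$D(\delta(b_k(c)),T)=\prod_\mu\bigl(1-\mu^{|c|}T^{|c|}\bigr)^{m_{i,c,\mu}},$$
so it suffices to show that $\delta(b_k(c))=0$.

The products $b_{k-n}b_n(c)$ and $b_n(c)b_{k-n}$ act like $b_k(c)$ and $b_k(c+1)$ respectively. By (S1), $\delta(b_k(c))$ is therefore independent of $c$. Moreover
$$\sum_c\delta(b_k(c))=\delta(b_k)=\delta(b_n^m)=\delta(b_n)^{[m]}=0 .$$
As $\mathbb Z[\Lambda^\times]$ has no additive torsion, the claim follows.

Thus every homogeneous $a$ satisfies $\delta(a)^{[n]}=\delta(a^n)=0$ for infinitely many primes $n$. For one of them the $n$-th power map is injective on the support of $\delta(a)$. Hence $\delta(a)=0$. ∎

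## 5. Proof of Theorem 3

Let $E$ be the effective Euler datum with factors $Q_x$. By 3.1.2 and 4.1.1, for each $e$ there is a finite-dimensional module $U^e$ over the tensor algebra of $\mathcal A_1^e$ such that
$$\det(1-Ta\,|\,U^e)=L_n(E,f,T)^{(-1)^{d-1}}$$
whenever the homogeneous element $a$ has image $\kappa^nf$.

### 5.1. A difference of τ-sheaves

Let $B_J(y)$ be the transpose of the matrix of $a_J(y)$ on $U^1$. Its entries are polynomials in $y$, so it defines a free τ-sheaf $M_J$. By Lemma 3.2.1,
$$E=\sum_J(-1)^{d+|J|}E(M_J)=E(M^+)-E(M^-),$$
where $M^+$ and $M^-$ collect the terms with signs $+$ and $-$.

### 5.2. Removing the negative part

Put $W^\pm=\mathbf W(M^\pm)$. By (1.4.1), the identity
$$\operatorname{Sp}(b|W^+)-\operatorname{Sp}(b|W^-)=\operatorname{Sp}(b|U^e)$$
holds for homogeneous $b$ in the tensor algebra of $\mathcal A^e_1$. Applying (1.1.1) to the homogeneous components of an arbitrary $b$ extends it to all $b$. Hence the left-hand side is effective for every $b\in\mathcal A$.

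Filter $W^\pm$ as in Lemma 7.2.1(a). Let $S_1,\dots,S_r$ be the distinct simple subquotients with $\kappa\ne0$ in these filtrations. Let $n_i$ be the multiplicity of $S_i$ in $W^+$ minus its multiplicity in $W^-$. By 7.2.1(b), all $n_i\ge0$. Put $W=\bigoplus S_i^{n_i}$ and $M=\mathbf M(W)$.

Over the fraction field of $R_\Lambda$, the functor $\mathbf M$ is exact. So the generic fibres of $M^\pm$ have bases in which $\tau$ is block triangular, each diagonal block being zero or a matrix of some $\mathbf M(S_i)$. There is a non-zero $g\in R_\Lambda$ such that all these bases give bases of the fibres wherever $g\ne0$. Therefore
$$E_x=E_x(M^+)-E_x(M^-)=E_x(M)$$
whenever $g$ vanishes at no point above $x$.

Expand $g$ in a basis of $\Lambda$ over $\bar{\mathbb F}_q$. Its zeros in $X(\bar{\mathbb F}_q)$ are zeros of every component, so they lie in a proper closed subset defined over $\mathbb F_q$. This proves the first assertion of Theorem 3.

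### 5.3. The case of a curve

Let $d=1$. Then $R_\Lambda$ is a Dedekind domain and $M$ is locally free. The torsion submodule of a Cartier module is stable under $\kappa$, because $g^q\in\sigma(R_\Lambda)$ for all $g$. So each $S_i$ is either locally free or torsion.

Suppose $S_i$ is torsion. It is finite-dimensional and $\kappa S_i=S_i$, so $\kappa$ is bijective. Also, $\kappa$ maps the subspace on which $R_\Lambda$ acts through $y\in X(\Lambda)$ into the corresponding subspace for $Fy$. The support is thus a finite set stable under the injective map $F$, so it lies in $X(\bar{\mathbb F}_q)$. An eigenvector of $\kappa^{d_x}$ in one of these subspaces generates some $S_{x,\alpha}$. Hence $S_i\simeq S_{x,\alpha}$.

Combining (1.4.1), (3.1.1) and the last assertion of 3.2.1, we get $E=E(M)-E'$, where $E'$ is effective and finitely supported. Since $E$ is effective, $E'_x$ is part of $E_x(M)$. It remains to show that one eigenvalue $\alpha$ of $E_x(M)$ can be removed without changing anything else.

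Let $I\subset R$ be the ideal of $x$, so that $M/IM=\bigoplus_yM_y$. Choose a linear form on one $M_y$ that is an eigenvector of the transpose of $\tau^{d_x}$ with eigenvalue $\alpha$. Its pull-backs by the powers of $\tau$ define a quotient τ-sheaf $G$ of $M/IM$, with one-dimensional fibres and spectrum $[\alpha]$. The kernel $M'$ of $M\to G$ is locally free and agrees with $M$ away from $x$. In the exact sequence
$$0\to IM/IM'\to M'/IM'\to M/IM\to G\to0,$$
the first term is killed by $\tau$, since $\tau(IM)\subset I^qM\subset IM'$. So $E_x(M')=E_x(M)-[\alpha]$. Repeating this step proves Theorem 3. ∎

### 5.4. Integrality

We return to the setting of Section 2, with the coefficients of the $Q_P$ integral over $A$. In 5.1 we may take $U^1$ semisimple. Choose a finite extension $K'/K$ over which its simple summands and the objects of 5.1–5.3 are defined. Let $A'$ be the integral closure of $A$ in $K'$.

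The words in the $\kappa\theta^i$, $0\le i<q$, have integral eigenvalues on $U^1$, because the $L_n(E,\theta^w,T)$ have integral coefficients. On a simple summand with non-zero action, these words span the endomorphism algebra and have traces in $A'$. By duality for the trace form, their $A'$-span is finitely generated. So they preserve a lattice, and $M^+$ has a model over $A'[\theta]$.

Let $M$ be the τ-sheaf obtained at the end of 5.3. Its generic fibre is a direct sum of subquotients of that of $M^+$. For each maximal ideal $v$ of $A'$, it therefore contains a τ-stable lattice over the local ring of $A'[\theta]$ at $vA'[\theta]$. For almost all $v$ we take the lattice spanned by a fixed basis of $M$. The intersection of $M$ with these lattices is a finitely generated, reflexive, τ-stable $A'[\theta]$-module. It is locally free because $A'[\theta]$ is regular of dimension $2$. This completes the proof of Theorem 1. ∎

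## 6. Proof of Theorem 2

Let $\mathcal O$ be the Dedekind ring of elements of $K'$ that are integral outside $v_0$. Put $J_m=q^{\lfloor m/10\rfloor}$. We construct completely multiplicative functions $c$, from monic polynomials to $\mathcal O$, such that
$$\sum_{\deg a=m}c(a)\,a^j=0\qquad(m\ge1,\ 0\le j<J_m).\tag{6.0.1}$$
This gives $z_1(0,T)=1$, and $\deg z_1(j,T)\le10\log_qj+9$ for $j\ge1$.

**6.1.** We use two facts. The first is a standard consequence of Weil's Riemann hypothesis (see [Hs]). For $m$ large, there is a prime of degree $m$ in each invertible class modulo any polynomial of degree at most $m/3$. There is also one whose first $\lfloor m/3\rfloor$ coefficients after the leading one are prescribed.

The second concerns a subset $\Omega$ of an ultrametric field, partitioned into finitely many balls of the same radius that are permuted transitively by isometries. If a polynomial of degree less than the number of balls is integral at one point $P_b$ of each ball $b$, it is integral on $\Omega$. Indeed, for $a\in\Omega$, the product of the $|a-P_b|$ over the balls not containing $a$ is independent of $a$. So the Lagrange polynomials $\prod_{b'\ne b}(a-P_{b'})/(P_b-P_{b'})$ have absolute value at most $1$ on $\Omega$.

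**6.2.** Fix a large $m_0$, and set $c(P)=0$ for $\deg P<m_0$. Let $m\ge m_0$, and suppose that $c$ has been defined, with (6.0.1), in all degrees below $m$. Put $k=\lfloor m/10\rfloor$. For $g\in K'[Y]$ of degree less than $J_m$, define
$$\lambda(g)=\sum_{\deg a=m,\ a\text{ reducible}}c(a)g(a).$$
We must write $-\lambda$ as an $\mathcal O$-linear combination of the evaluations at the primes of degree $m$. These evaluations span a lattice of full rank. By duality, it suffices to prove the following for each place $v\ne v_0$: if $g$ is $v$-integral at all primes of degree $m$, then $\lambda(g)$ is $v$-integral.

If $v$ is infinite, 6.1 shows that $g$ is integral at every monic polynomial of degree $m$, and we are done. Let $v$ lie above a prime $\pi$ of degree $r$.

Suppose $r>k$. The primes of degree $m$ occupy at least $J_m$ classes modulo $\pi$. For $r\le m/3$ this follows from 6.1. For $r>m/3$ it holds because a class contains at most $q^{2m/3}$ of them. By interpolation, $g$ has $v$-integral coefficients.

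Suppose $r\le k$. Apply 6.1 modulo a power of $\pi$ whose degree lies between $m/5$ and $m/3$. It shows that $g(a)$ is integral for every $a$ prime to $\pi$. Writing $g=\sum g_jY^j$, the remaining part of $\lambda(g)$ is
$$c(\pi)\sum_jg_j\pi^j\sum_{\deg a=m-r}c(a)a^j .\tag{6.2.1}$$
It vanishes if $r<m_0$, so let $r\ge m_0$. Interpolate $g$ at all elements of $A$ of degree at most $k$ that are prime to $\pi$; there are at least $J_m$ of them. Each Lagrange denominator has $\pi$-adic order at most
$$\sum_{i\ge1}q^{k+1-ir}\le2q^{k+1-r}\le J_{m-r}.$$
So $g_j\pi^j$ is integral for $j\ge J_{m-r}$. For smaller $j$, the inner sum in (6.2.1) vanishes by induction. Thus $\lambda(g)$ is integral.

**6.3.** There are more than $J_m$ primes of degree $m$, so each step has at least two solutions. We obtain uncountably many functions $c$. Since $\bar K$ is countable, only countably many Euler products come from τ-sheaves. ∎

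These series are entire at any infinite place other than $v_0$. Put $\langle a\rangle=a/t^{\deg a}$. For $y\in\mathbb Z_p$, choose $0\le j<J_m$ with $j\equiv y\pmod{J_m}$. Then $|\langle a\rangle^y-\langle a\rangle^j|\le|t|^{-J_m}$, and (6.0.1) gives $\bigl|\sum_{\deg a=m}c(a)\langle a\rangle^y\bigr|\le|t|^{-J_m}$.

## 7. Two technical lemmas

**7.1.** We use the notation of 3.1 and 4.4.

**Lemma 7.1.1.** *Let $S_1,\dots,S_r$ be finite-dimensional simple $\mathcal F$-modules with non-zero action, no two of which are twists of each other. There are decompositions $S_i=\bigoplus_{l\in\mathbb Z/h_i}S_{i,l}$ into non-zero subspaces, with $VS_{i,l}\subset S_{i,l+1}$, such that for all sufficiently large $n$ the map*
$$\mathcal F_n\to\prod_{i,l}\operatorname{Hom}(S_{i,l},S_{i,l+n})$$
*is surjective.*

*Proof.* First consider one module $S$. Let $\Gamma\subset\operatorname{End}(S)[z]$ be the image of $\mathcal F$ under $a\mapsto az^{\deg a}$. By Burnside's theorem, setting $z=1$ maps $\Gamma$ onto $\operatorname{End}(S)$. The same is then true of any non-zero graded ideal of $\Gamma$. There is a multilinear polynomial whose values on $\operatorname{End}(S)$ are scalars, not all zero [Ra]. Evaluating it on homogeneous elements shows that *every non-zero graded ideal of $\Gamma$ contains a power of $z$*.

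In particular $z^{n_0}\in\Gamma$ for some $n_0\ge1$. The algebra $\Gamma'=\Gamma[z^{-n_0}]$ is graded simple and finite over $\Lambda[z^{\pm n_0}]$. The dimensions of the $\Gamma_n$ are bounded, so $\Gamma_n=\Gamma'_n$ for large $n$.

By the graded Wedderburn theorem [NV, §2.10], $\Gamma'$ is the endomorphism algebra of a finitely generated graded module $H$ over a graded division algebra. That division algebra is infinite-dimensional and has degree zero part $\Lambda$. So it is $\Lambda[u^{\pm1}]$, with $u$ of some degree $h>0$. The simple $\Gamma'$-modules are the $H/(u-c)H$ for $c\in\Lambda^\times$, and they are twists of one another. The module $S$ is one of them. It is thus graded by $\mathbb Z/h$, with $\Gamma'_n=\prod_l\operatorname{Hom}(S_l,S_{l+n})$. No $S_l$ is zero, since otherwise $V^{\otimes h}$ would kill $S$.

Now let $\Gamma^i$ be the algebra attached to $S_i$, and $\mathfrak p_i$ the kernel of $\mathcal F\to\Gamma^i$. Suppose $\mathfrak p_j\subset\mathfrak p_i$. Then $S_i$ is a $\Gamma^j$-module, on which the central element $z^{n_0}$ acts by a scalar. This scalar is non-zero, since otherwise $\mathcal F_n$ would kill $S_i$ for large $n$. So $S_i$ is a twist of $S_j$, and $i=j$.

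Hence, for $j\ne i$, the image of $\mathfrak p_j$ in $\Gamma^i$ contains a power of $z$. So does the image of $\prod_{j\ne i}\mathfrak p_j$, which therefore contains $\Gamma^i_n$ for large $n$. Surjectivity follows. ∎

**7.2.** Part (a) of the next lemma is a version with coefficients of a finiteness theorem of Blickle and Böckle [BB].

**Lemma 7.2.1.**

(a) *Every Cartier module has a finite filtration whose successive quotients are simple or killed by $\kappa$.*

(b) *Let $S_1,\dots,S_r$ be pairwise non-isomorphic simple Cartier modules with $\kappa\ne0$, and let $n_i\in\mathbb Z$. If $\sum n_i\operatorname{Sp}(b|S_i)$ is effective for all $b\in\mathcal A$, then all $n_i\ge0$.*

*Proof.* (a) By noetherianity, it suffices to find in any $W\ne0$ a non-zero submodule that is simple or killed by $\kappa$. Let $W_1$ be the nucleus of 1.3.

Suppose that a non-zero submodule $W'$ meets $W_1$ trivially. Then $\mathcal A^1_k$ kills a finite set of generators of $W'$ for large $k$. Since $\kappa^kR_\Lambda=R_\Lambda\mathcal A^1_k$, we get $\kappa^kW'=0$. The last non-zero $\kappa^iW'$ is a submodule killed by $\kappa$.

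Otherwise, choose $W'\ne0$ with $W'\cap W_1$ of least dimension. Every non-zero submodule of $W'$ contains $W'\cap W_1$, so this space generates a simple submodule.

(b) Let $0\ne v\in S_1$. Then $\mathcal Av$ is a submodule. It is non-zero, since otherwise $R_\Lambda v$ would be a submodule killed by $\kappa$. So $av=v$ for some $a\in\mathcal A$. An endomorphism of $S_1$ preserves the finite-dimensional non-zero space $\ker(a-1)$, so it has an eigenvalue and is a scalar. The same holds for every $S_i$.

Let $Y_i$ be the generalized $1$-eigenspace of $a$ in $S_i$. By Jacobson's density theorem, some $c\in R_\Lambda\oplus\mathcal A$ acts as $a^{-1}$ on $Y_1$ and as $0$ on the other $Y_i$. Choose $e$ with $a,ca\in\mathcal A^e$. Let $\epsilon$ be a polynomial in $a$, without constant term, that acts on each nucleus $(S_i)_e$ as the projector onto $Y_i$. Then $b=ca\epsilon$ has spectrum $(\dim Y_1)[1]$ on $S_1$ and spectrum $0$ on the other $S_i$. Hence $n_1\ge0$, and likewise for the other indices. ∎
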